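\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\mF}{\mathbb F}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\hr}{\widehat r}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}

\title{A short proof of the $2$-separability of cyclotomic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given that the $2$-dimensional intersection numbers determine a cyclotomic scheme over a finite field up to isomorphism. Ponomarenko established this outside a finite list of field orders. The present argument covers all finite fields at once, and needs neither the structure theory of Schur rings nor computer calculations.
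\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\mF$ and a subgroup $M\le\mF^\times$. Sorting the pairs of elements of $\mF$ by the coset of their difference, we get the relations
$$
\{(x,y)\in\mF^2:\ y-x\in Ma\},\qquad a\in\mF.
$$
They form an association scheme, called a {\it cyclotomic scheme} over $\mF$ (all definitions are collected in Section~\ref{s:cc}).\medskip

The intersection numbers of such a scheme do not always determine it up to isomorphism; infinitely many examples are provided by \cite[Example~2.6.15]{CP}. Finer invariants, the $m$-dimensional intersection numbers, were defined by Evdokimov and Ponomarenko \cite{EP00}, and a scheme determined by them is called {\it $m$-separable}. The same authors showed in \cite{EP02} that cyclotomic schemes are $3$-separable. Later, Ponomarenko \cite[Theorem~1.1]{P} lowered $3$ to $2$ for all but finitely many schemes, leaving open twenty field orders, the largest being $2^{20}$. Ryabov \cite[Section~1]{R} reports that Ponomarenko has since settled these orders as well, in unpublished work. Our purpose is to give a short proof that treats all fields in the same way.

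\begin{theorem}\label{t:main}
All cyclotomic schemes over finite fields are $2$-separable.
\end{theorem}

The proof in \cite{P} passes to a one-point extension of the scheme. It takes from \cite{EP02} the schurity of this extension, which rests on the theory of Schur rings over cyclic groups, and the description of its automorphism group. It then develops a general separability criterion, checks it by estimating an indistinguishing number, and handles small fields by computer. None of these ingredients is used below. Instead, we work directly in the $2$-extension, the coherent configuration on $\mF^2$ that defines the $2$-dimensional intersection numbers. We show that there the three elements $0$, $1$, $\xi$, with $\xi$ primitive, suffice to tell all field elements apart.

\begin{theorem}\label{t:base}
Suppose that $M\ne\mF^\times$, and let $\xi$ generate $\mF^\times$. Then the pairs
$$
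\bigl((0,x),(1,\xi)\bigr),\qquad x\in\mF,
$$
lie in pairwise distinct basis relations of the $2$-extension of the cyclotomic scheme.
\end{theorem}

In Section~\ref{s:suff} we check that a property of this kind implies $2$-separability. Theorem~\ref{t:base} is deduced in Section~\ref{s:proofs} from a statement on Fourier coefficients on a cyclic group, proved in Section~\ref{s:fourier}. The arithmetic input is just that the polynomial $(1-X)^{|M|}$ over $\mF$ has a nonzero linear term and degree at most $|\mF^\times|/2$. The other results of \cite{P}, on the separability of fissions and on the Weisfeiler--Leman dimension of Paley graphs, are not needed and are not reproved here.\medskip

Several ideas are borrowed. Exploiting the small degree of $(1-X)^{|M|}$ goes back to the proofs of the Carlitz--McConnel theorem on the automorphisms of cyclotomic schemes given by Bruen and Levinger \cite{BL} and by Lenstra \cite{L}. Schur rings were applied to that theorem by Muzychuk \cite{M}. Fixing $0$ in order to work over the cyclic group $\mF^\times$ is also the starting point of \cite{EP02,P}. Theorem~\ref{t:suff} is a variation on the bounds obtained in \cite[Section~4]{EP00} by fixing points. Lemma~\ref{l:level} is the Schur--Wielandt principle \cite[\S22]{W} on the Fourier side, and \eqref{e:jacobi} is the classical congruence between Jacobi sums and binomial coefficients. All these facts are proved below in the form we need.\medskip

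{\bf Notation.}

For a finite set $\Omega$, we put $1_\Omega=\{(\alpha,\alpha):\ \alpha\in\Omega\}$.

The coordinates of $v\in\Omega^2$ are written $v_1$ and $v_2$.

For $r,s\subseteq\Omega^2$, we put $r\otimes s=\{(v,w)\in\Omega^2\times\Omega^2:\ (v_1,w_1)\in r,\ (v_2,w_2)\in s\}$.

The indicator function of a single element $x$ is written $\delta_x$, and $\mZ_n=\mZ/n\mZ$.

\section{Coherent configurations}\label{s:cc}

Our terminology agrees with \cite{CP,P}.

\subsection{Definitions}
A {\it coherent configuration} $\cX=(\Omega,S)$ consists of a finite set $\Omega$ and a partition $S$ of $\Omega^2$ into {\it basis relations}, subject to three conditions. The set $1_\Omega$ is a union of basis relations; the transpose of a basis relation is a basis relation; and for $r,s,t\in S$, the {\it intersection number}
$$
c_{rs}^t=|\{\gamma\in\Omega:\ (\alpha,\gamma)\in r,\ (\gamma,\beta)\in s\}|
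$$
is the same for all $(\alpha,\beta)\in t$. An {\it association scheme} is a coherent configuration with $1_\Omega\in S$. We write $r(\alpha,\beta)$ for the basis relation that contains $(\alpha,\beta)$.

\subsection{Algebraic isomorphisms}
An {\it algebraic isomorphism} from $\cX$ to a coherent configuration $\cX'=(\Omega',S')$ is a bijection $\varphi:S\to S'$ preserving the intersection numbers. Note that $|\Omega|=\sum_{r,s}c_{rs}^t$ for any $t\in S$, and that $s\subseteq 1_\Omega$ if and only if $c_{rs}^t=0$ whenever $r\ne t$. Hence $|\Omega|=|\Omega'|$, and $s\subseteq1_\Omega$ if and only if $\varphi(s)\subseteq 1_{\Omega'}$.

Write $(\alpha,\beta)\sim(\alpha',\beta')$ when $\varphi(r(\alpha,\beta))=r(\alpha',\beta')$. Since $\varphi$ takes nonzero intersection numbers to nonzero ones, we have the following extension property.
\begin{itemize}
\item[(E)] If $(\alpha,\beta)\sim(\alpha',\beta')$, then for each $\gamma\in\Omega$ there is $\gamma'\in\Omega'$ such that $(\alpha,\gamma)\sim(\alpha',\gamma')$ and $(\gamma,\beta)\sim(\gamma',\beta')$.
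\end{itemize}
A bijection $\alpha\mapsto\alpha'$ from $\Omega$ to $\Omega'$ {\it induces} $\varphi$ if $(\alpha,\beta)\sim(\alpha',\beta')$ for all $\alpha,\beta\in\Omega$.

\subsection{The $2$-extension and $2$-separability}
Let $\Delta=\{v\in\Omega^2:\ v_1=v_2\}$. The {\it $2$-extension} $\hX$ of $\cX$ is the coarsest coherent configuration on $\Omega^2$ in which $1_\Delta$ and all $r\otimes s$ with $r,s\in S$ are unions of basis relations. Its intersection numbers are the {\it $2$-dimensional intersection numbers} of $\cX$. We write $\hr(v,w)$ for its basis relation containing $(v,w)$.

An algebraic isomorphism $\varphi:\cX\to\cX'$ is {\it $2$-dimensional} if there is an algebraic isomorphism $\hphi:\hX\to\hX'$ which, extended to unions of basis relations, takes $1_\Delta$ to $1_{\Delta'}$ and each $r\otimes s$ to $\varphi(r)\otimes\varphi(s)$. One calls $\cX$ {\it $2$-separable} if every $2$-dimensional algebraic isomorphism from $\cX$ is induced by a bijection \cite{EP00}.

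\begin{lemma}\label{l:coord}
Let $v=(\alpha_1,\alpha_2)$ and $w=(\alpha_3,\alpha_4)$ be points of $\hX$. Then $\hr(v,w)$ determines $r(\alpha_i,\alpha_j)$ for all $i,j$. In particular, it determines which of the four coordinates are equal.
\end{lemma}

\begin{proof}
Suppose that $\hr(v,w)=\hr(v',w')$, where $v'=(\alpha'_1,\alpha'_2)$ and $w'=(\alpha'_3,\alpha'_4)$. Fix $j$ and put $z=(\alpha_j,\alpha_j)$. Property (E) for the identity map of $\hX$ gives $z'$ with
$$
\hr(v,z)=\hr(v',z')\quad\text{and}\quad \hr(z,w)=\hr(z',w').
$$
Applying (E) to the first equality and the point $z$, we get $\hr(z,z)=\hr(z',z')$. As $z\in\Delta$, it follows that $z'=(\gamma,\gamma)$ for some $\gamma$. Every basis relation of $\hX$ lies in a single $r\otimes s$, so the two equalities yield $r(\alpha_i,\alpha_j)=r(\alpha'_i,\gamma)$ for all $i$. Taking $i=j$ shows that $\gamma=\alpha'_j$.
\end{proof}

\section{A sufficient condition for $2$-separability}\label{s:suff}

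If the points have distinct labels of the following kind, then an isomorphism can be found by matching the labels.

\begin{theorem}\label{t:suff}
Let $\cX$ be a coherent configuration on $\Omega$. Suppose that for some $\mu\in\Omega$ and $u\in\Omega^2$, the relations $s_\alpha=\hr((\mu,\alpha),u)$, $\alpha\in\Omega$, are pairwise distinct. Then $\cX$ is $2$-separable.
\end{theorem}

\begin{proof}
Let $\varphi:\cX\to\cX'$ be a $2$-dimensional algebraic isomorphism, and let $\sim$ refer to $\hphi$. By the definition of $\hphi$, if $(v,w)\sim(v',w')$, then
\begin{equation}\label{e:proj}
v_1=w_1\ \Leftrightarrow\ v'_1=w'_1\qquad\text{and}\qquad \varphi(r(v_2,w_2))=r(v'_2,w'_2).
\end{equation}
Choose $v',u'$ with $((\mu,\mu),u)\sim(v',u')$, and put $\mu'=v'_1$. Given $\alpha\in\Omega$, apply (E) to these two pairs and the point $(\mu,\alpha)$. By \eqref{e:proj}, the resulting point has first coordinate $\mu'$. So there is $\alpha'\in\Omega'$ with
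\begin{equation}\label{e:label}
\hr((\mu',\alpha'),u')=\hphi(s_\alpha).
\end{equation}
The right-hand sides are pairwise distinct, and $|\Omega|=|\Omega'|$. Hence $\alpha\mapsto\alpha'$ is a bijection, and $\alpha'$ is the only point of $\Omega'$ satisfying \eqref{e:label}.

Now let $\alpha,\beta\in\Omega$. Apply (E) to $((\mu,\alpha),u)\sim((\mu',\alpha'),u')$ and the point $(\mu,\beta)$. This gives $z'$ with
$$
((\mu,\alpha),(\mu,\beta))\sim((\mu',\alpha'),z')\quad\text{and}\quad \hr(z',u')=\hphi(s_\beta).
$$
The first condition forces $z'_1=\mu'$, and then the second forces $z'_2=\beta'$. By \eqref{e:proj}, we obtain $\varphi(r(\alpha,\beta))=r(\alpha',\beta')$. Thus our bijection induces $\varphi$.
\end{proof}

\section{Algebras of functions on a cyclic group}\label{s:fourier}

Let $G=\langle\xi\rangle$ be a cyclic group of order $n\ge2$, let $\zeta$ be a primitive complex $n$th root of unity, and let $\omega$ be the character of $G$ with $\omega(\xi)=\zeta$. Every complex function $f$ on $G$ has a unique expansion
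$$
f=\sum_{j\in\mZ_n}f_j\,\omega^j,\qquad f_j=\frac1n\sum_{x\in G}f(x)\,\omega(x)^{-j}.
$$
The convolution $(f*g)(x)=\frac1n\sum_{y\in G}f(x/y)g(y)$ satisfies $(f*g)_j=f_jg_j$. For $J\subseteq\mZ_n$, put
$$
e_J=\sum_{j\in J}\omega^j\quad\text{and}\quad P_Jg=e_J*g=\sum_{j\in J}g_j\,\omega^j.
$$
By an {\it algebra of functions} we mean a linear space of complex functions on $G$ that contains the constants and is closed under pointwise multiplication and complex conjugation.

\begin{lemma}\label{l:level}
Let $\cA$ be an algebra of functions with $\cA*\cA\subseteq\cA$. If $f\in\cA$, $\lambda\ne0$, and $J=\{j:\ f_j=\lambda\}$, then $e_J\in\cA$.
\end{lemma}

\begin{proof}
Take a polynomial that equals $1$ at $\lambda$ and vanishes at $0$ and at every $f_j\ne\lambda$. Its value at $f$, with powers taken with respect to convolution, is $e_J$.
\end{proof}

The next theorem is the heart of the proof. From the two points $1$ and $\xi$ we build an operator that acts as the shift by $\xi$ on some characters, including $\omega$, and annihilates the others.

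\begin{theorem}\label{t:fourier}
Let $\cA$ and $\cU$ be algebras of functions on $G$ such that
\begin{enumerate}
\item[(i)] $\cA*\cA\subseteq\cA$ and $\cA*\cU\subseteq\cU$,
\item[(ii)] $\delta_1,\delta_\xi\in\cU$,
\item[(iii)] there is $a\in\cA$ with $a_1\ne0$ and $a_j\ne a_1$ for $n/2<j<n$.
\end{enumerate}
Then $\omega\in\cU$.
\end{theorem}

\begin{proof}
Subtracting a constant from $a$, we may assume that $a_0=0$. Then the set $B=\{j:\ a_j=a_1\}$ satisfies
$$
1\in B\subseteq\{1,\ldots,\lfloor n/2\rfloor\}.
$$
Let $C$ consist of the residues having exactly one representation as $i+j$ with $(i,j)\in B\times B$. In other words, $C$ indexes the coefficients of the pointwise square $e_B^2$ that equal $1$. Two applications of Lemma~\ref{l:level} give $e_B\in\cA$ and $e_C\in\cA$, so $P_B$ and $P_C$ map $\cU$ to itself. Moreover, $2\in C$. Indeed, if $1\le i,j\le n/2$, then $0\le i+j-2<n$, so $i+j\equiv2\pmod n$ only for $i=j=1$.

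By (ii), the algebra $\cU$ contains the functions
$$
b=nP_B\delta_\xi=\sum_{i\in B}\zeta^{-i}\omega^i\quad\text{and}\quad
d=\overline{nP_B\delta_1}=\sum_{i\in B}\omega^{-i}.
$$
Therefore $\cU$ is invariant under the linear operator
$$
Tg=P_B\bigl(d\cdot P_C(b\cdot P_Bg)\bigr).
$$
We claim that
\begin{equation}\label{e:T}
T\omega^j=\begin{cases}\zeta^{-j}\omega^j&\text{if $j\in B$ and $2j\in C$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
This is clear for $j\notin B$, so let $j\in B$. If $i\in B$ and $i\ne j$, then $i+j=j+i$ has two representations and is not in $C$. Hence $P_C(b\,\omega^j)$ equals $\zeta^{-j}\omega^{2j}$ if $2j\in C$, and equals $0$ otherwise. In the former case, $j+j$ is the only representation of $2j$, so $i\in B$ and $2j-i\in B$ imply $i=j$. Thus $P_B(d\,\omega^{2j})=\omega^j$, and \eqref{e:T} follows.

Since $1\in B$ and $2\in C$, formula \eqref{e:T} shows that $\omega$ is the only one of the characters $\omega^j$ with eigenvalue $\zeta^{-1}$. Take a polynomial $Q$ that equals $1$ at $\zeta^{-1}$ and vanishes at the other eigenvalues of $T$. As $\sum_j\omega^j=n\delta_1\in\cU$, we conclude that $\omega=Q(T)(n\delta_1)\in\cU$.
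\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:base}}\label{s:proofs}

Let $\cX$ be the cyclotomic scheme defined by $\mF$ and $M$, and put $m=|M|$.\medskip

{\bf Proof of Theorem~\ref{t:base}.} We use the notation of Section~\ref{s:fourier} for $G=\mF^\times$ and $n=|\mF|-1$. Since $M$ is a proper subgroup, $m\le n/2$. For $x,y\in\mF$, put
$$
\rho(x,y)=\hr((0,x),(0,y))\quad\text{and}\quad \rho(x)=\hr((0,x),(1,\xi)).
$$
Let $\cA$ consist of the functions $f$ on $G$ for which $f(x/y)$ depends only on $\rho(x,y)$, where $x,y\in G$. Let $\cU$ consist of the functions $g$ on $G$ for which $g(x)$ depends only on $\rho(x)$. Both are algebras of functions. By Lemma~\ref{l:coord}, the relation $\rho(x)$ determines whether $x=1$ and whether $x=\xi$, so condition (ii) of Theorem~\ref{t:fourier} holds. The next two lemmas give conditions (i) and (iii).

\begin{lemma}\label{l:conv}
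$\cA*\cA\subseteq\cA$ and $\cA*\cU\subseteq\cU$.
\end{lemma}

\begin{proof}
Let $f\in\cA$. Define a function $\tilde f$ on the basis relations of $\hX$ by setting $\tilde f(\rho(x,y))=f(x/y)$ for $x,y\in G$, and $\tilde f=0$ on the remaining relations. Let $x\in G$. By Lemma~\ref{l:coord}, $\tilde f(\hr((0,x),z))$ vanishes unless $z_1=0$ and $z_2\ne z_1$, that is, unless $z=(0,y)$ with $y\in G$. Hence for any $w\in\mF^2$ and any function $\tilde g$ on the basis relations of $\hX$,
\begin{align*}
\sum_{y\in G}f(x/y)\,\tilde g(\hr((0,y),w))
&=\sum_{z\in\mF^2}\tilde f(\hr((0,x),z))\,\tilde g(\hr(z,w))\\
&=\sum_{r,s}\tilde f(r)\,\tilde g(s)\,c_{rs}^t,
\end{align*}
where $t=\hr((0,x),w)$ and the intersection numbers are those of $\hX$. So the left-hand side depends only on $t$.

If $g\in\cU$, take $w=(1,\xi)$ and any $\tilde g$ with $\tilde g(\rho(y))=g(y)$ for all $y\in G$. We find that $(f*g)(x)$ depends only on $\rho(x)$. If $g\in\cA$, define $\tilde g$ in the same way as $\tilde f$ and take $w=(0,x')$ with $x'\in G$. We find that $(f*g)(x/x')$ depends only on $\rho(x,x')$.
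\end{proof}

Extend the character $\chi=\omega^m$ to $\mF$ by $\chi(0)=0$, and put $a(x)=\chi(1-x)$ for $x\in G$.

\begin{lemma}\label{l:jacobi}
The function $a$ lies in $\cA$. Moreover, $a_1\ne0$ and $a_j\ne a_1$ for $m<j<n$.
\end{lemma}

\begin{proof}
The character $\chi$ is trivial on $M$. So $a(x/y)=\chi(y-x)/\chi(y)$ is determined by $r(x,y)$ and $r(0,y)$, and hence by $\rho(x,y)$ (Lemma~\ref{l:coord}). Thus $a\in\cA$.

The element $\xi\in\mF$ has order exactly $n$, so it is a root of the $n$th cyclotomic polynomial. Therefore there is a ring homomorphism $\theta:\mZ[\zeta]\to\mF$ with $\theta(\zeta)=\xi$. It takes $\omega(x)$ to $x$ and $a(x)$ to $(1-x)^m$. For $0<j<n$, we obtain
\begin{equation}\label{e:jacobi}
\theta(na_j)=\sum_{x\in G}(1-x)^m x^{-j}=\sum_{k=0}^m(-1)^k\binom mk\sum_{x\in G}x^{k-j}=(-1)^{j+1}\binom mj,
\end{equation}
because $|k-j|<n$, so that the inner sum is $-1$ for $k=j$ and $0$ otherwise. Thus $\theta(na_j)=0$ for $m<j<n$. On the other hand, $\theta(na_1)=m$, which is nonzero in $\mF$ since $m$ divides $|\mF|-1$.
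\end{proof}

As $m\le n/2$, Theorem~\ref{t:fourier} applies and gives $\omega\in\cU$. But $\omega$ is injective, so the relations $\rho(x)$, $x\in G$, are pairwise distinct. By Lemma~\ref{l:coord}, none of them equals $\rho(0)$.\qed\medskip

{\bf Proof of Theorem~\ref{t:main}.} If $M=\mF^\times$, then the basis relations of $\cX$ are $1_\mF$ and its complement. An algebraic isomorphism from $\cX$ takes them to $1_{\Omega'}$ and its complement, where $|\Omega'|=|\mF|$, and so it is induced by any bijection $\mF\to\Omega'$. If $M\ne\mF^\times$, then by Theorem~\ref{t:base} the hypothesis of Theorem~\ref{t:suff} holds with $\mu=0$ and $u=(1,\xi)$. In both cases $\cX$ is $2$-separable.\qed

\end{document}
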